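\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smin}{s_{\min}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Smallest singular value estimates]
{Smallest singular value estimates via localization
for log-concave random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We bound from below the smallest singular value of a random matrix whose
entries form an arbitrary isotropic log-concave vector. For $n\times n$
matrices we obtain the order $n^{-1/2}$ up to a factor $\log^2n$, with a
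linear lower tail. For $N\times n$ matrices with $d=N-n+1\ge\log N$ we
obtain the order $d/(\sqrt N\log(eN/d))$, where the logarithm cannot be
removed.
\end{abstract}

\noindent
Keywords: log-concave measure, random matrix, smallest singular value,
localization lemma

\noindent
AMS Subject Classification: 60B20, 60E15, 52A23

\section{Introduction}

Let $A$ be an $N\times n$ random matrix with $N\ge n$, let
$\smin(A)=\min_{|x|=1}|Ax|$, and put $d=N-n+1$. Rudelson and Vershynin
\cite{RV} found the lower tail of $\smin(A)$ for independent entries.

{\bf Theorem A.}
{\it
If the entries of $A$ are i.i.d.\ centered subgaussian variables of variance
one, then
$$
\Pp\bigl(\smin(A)\le\eps d/\sqrt N\bigr)\le(C\eps)^d+e^{-cN},\quad\eps>0,
$$
where $C,c>0$ depend only on the subgaussian moment.
}

For square matrices the scale $n^{-1/2}$ and the linear dependence on $\eps$
are exact in the Gaussian case \cite{Ed}. It is natural to ask whether
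independence can be replaced by convexity. Improving on \cite{AGLPT},
Tikhomirov \cite{Tikh} showed that it can be replaced within each row.

{\bf Theorem B.}
{\it
If $N=n$ and the rows of $A$ are independent isotropic log-concave vectors,
then $\Pp(\smin(A)\le\eps/\sqrt n)\le C\eps$ for all $\eps>0$.
}

Call $A$ isotropic log-concave if, as a vector in $\R^{Nn}$, it has a
log-concave density, zero mean and identity covariance. No independence is
then left. Adamczak and Chafa\"{\i} \cite{AC} gave a polynomial lower bound
for such matrices when the density is also unconditional, that is, even in
every entry. The best results so far are due to Fernandez, Livshyts and
Mui \cite{FLM}.

{\bf Theorem C.}
{\it
Let $A$ be isotropic log-concave. If $N\ge(1+\lambda)n$ with $\lambda>0$,
then $\Pp(\smin(A)\le c_\lambda\sqrt N)\le e^{-c_\lambda N}$. If $N=n$ and
$A$ is unconditional, then
$\Pp(\smin(A)\le\eps/\sqrt n)\le C\eps+e^{-cn}$.
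}

They also extend Theorem A to independent isotropic log-concave columns. They
leave the general case as an open problem, and they express doubt that the
answer stays the same. The difficulty is that a column is no longer isotropic
once the other columns are fixed.

Here we treat the general case. Our first result is that {\it every}
isotropic log-concave $n\times n$ matrix satisfies
\begin{equation}\label{main1}
\Pp\Bigl(\smin(A)\le\frac{\eps}{\sqrt n\,\log^2(2n)}\Bigr)\le C\eps,
\quad\eps>0.
\end{equation}
The second is that every isotropic log-concave $N\times n$ matrix satisfies
\begin{equation}\label{main2}
\Pp\Bigl(\smin(A)\le\frac{c\,d}{\sqrt N\,\log(eN/d)}
\min\Bigl\{1,\frac d{\log(eN)}\Bigr\}\Bigr)\le Ce^{-cd}.
\end{equation}
The constants are universal. Thus the scale of Theorem A survives up to
logarithms at all aspect ratios. The factor $\log(eN/d)$ in (\ref{main2})
cannot be removed, as follows from a limit theorem of \cite{KPT} recalled at
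the end of the paper. The last factor in (\ref{main2}) matters only for
$d<\log(eN)$. In that range, which includes square matrices, we do not
determine the best power of the logarithm.

The method comes from Kosov's work \cite{Kos} on distributions of
polynomials. There an inequality for polynomials is first proved with
dimension-dependent constants, and the localization lemma with several
constraints \cite{FG} then reduces the general case to a space of bounded
dimension. In our problem, fixing a pair of singular vectors leaves a
log-concave measure multiplied by a polynomial, namely a determinant. Two
constraints express that the corresponding singular value is free to move far
in both directions. They reduce the problem to a plane, where we estimate
geometric means of the determinant along broken lines. The same logarithm is
familiar from polynomial inequalities with the weight $e^{-|x|}$ (see
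\cite{LL}). To verify the constraints we use the slicing theorem \cite{KL}
and the Kannan--Lov\'asz--Simonovits inequality, which was proved in the
recent preprints \cite{BKL}, \cite{BaK}.

\section{Preliminaries}

We first fix notation and list the results taken from the literature.
The letters $c,C$ stand for positive universal constants that may change from
line to line. We write $|\cdot|$ for the Euclidean and Hilbert--Schmidt
norms, $\|\cdot\|$ for the operator norm of a matrix and for the total mass of
a measure, and $\Pi_E$ for the orthogonal projection onto $E$. Singular values
are listed in {\it increasing} order, so $\sigma_1=\smin$.

A measure is $t$-log-concave if it is the product of $e^{-t|x|^2/2}$ and a
log-concave measure. This property passes to marginals, and a $t$-log-concave
density stays $t$-log-concave on every affine subspace. A log-concave vector
is called {\it almost isotropic} if its covariance lies between $I/2$ and
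$2I$; its mean is arbitrary.

The upper bound $C^k$ in the first theorem is the slicing theorem.

\begin{theorem}[\cite{KL}, \cite{Fr}, \cite{Kl}]\label{slicing}
If $p$ is the density of a centered almost isotropic vector in $\R^k$, then
$$
c^k\le p(0)\le\sup p\le\min\{C^k,\,e^kp(0)\}.
$$
If $p$ is isotropic and $k\ge2$, then $p(x)\ge e^{-20k}p(0)$ for
$|x|\le1/10$.
\end{theorem}

\begin{theorem}[\cite{Pa}]\label{paouris}
If $X$ is a centered almost isotropic vector in $\R^k$, then
$\Pp(|X|\ge Cr\sqrt k)\le e^{-r\sqrt k}$ for $r\ge1$.
\end{theorem}

\begin{theorem}[\cite{BKL}, \cite{BaK}]\label{kls}
For every log-concave vector $X$ and every locally Lipschitz function $f$,
$$
\Var f(X)\le C\|\Cov X\|\,\E|\nabla f(X)|^2.
$$
\end{theorem}

Next comes Eldan's stochastic localization.

\begin{theorem}[\cite{El}, \cite{LV}]\label{eldan}
For an isotropic log-concave measure $\mu$ there are random $t$-log-concave
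probability measures $\mu_t$, $t\ge0$, with $\mu_0=\mu$ and $\E\mu_t=\mu$,
whose barycenters $a_t$ and covariances $\Gamma_t$ satisfy
$$
da_t=\Gamma_t\,d\mathsf B_t,\qquad
d\Gamma_t=\sum_iH_{i,t}\,d\mathsf B_{i,t}-\Gamma_t^2\,dt.
$$
Here $\mathsf B$ is a standard Brownian motion and
$H_{i,t}=\int(x-a_t)_i(x-a_t)^{\otimes2}\,d\mu_t$.
\end{theorem}

Our main tool is the localization lemma, which we need with two constraints.

\begin{theorem}[\cite{FG}]\label{loc}
Let $F_+,F_-,F$ be bounded upper semicontinuous functions on a compact convex
set. Among the log-concave probability measures $\mu$ on this set with
$\int F_\pm\,d\mu\ge0$, the supremum of $\int F\,d\mu$ is attained at a
measure whose support has affine dimension at most $2$.
\end{theorem}

Finally, we record the change of variables that isolates one singular value.
For an $(N-1)\times(n-1)$ matrix $Z$ and $s\in\R$ put
$$
\widehat Z=\begin{pmatrix}0&Z\\Z^T&0\end{pmatrix},\qquad
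w(s,Z)=|\det(\widehat Z-sI)|=|s|^{d-1}\prod_{j=1}^{n-1}|\sigma_j(Z)^2-s^2|.
$$
Let $A$ have density $\rho$. For unit vectors $u\in\R^N$, $v\in\R^n$ define
$$
d\nu_{u,v}=\rho(suv^T+Z)\,ds\,dZ,
$$
where $s\in\R$ and $Z$ runs over the linear maps $v^\perp\to u^\perp$.
On $\{s>0\}$ the map $(u,v,s,Z)\mapsto suv^T+Z$ is almost everywhere
$2n$-to-one. Its Jacobian is $w(s,Z)$, because the two off-diagonal blocks of
its differential are $s\,du-Z\,dv$ and $s\,dv-Z^Tdu$. So, for $\varphi\ge0$
depending on $s$ and on the singular values of $Z$,
\begin{equation}\label{weyl}
\E\sum_{j=1}^n\varphi(\sigma_j(A),Z_j)
=\gamma\iint\Bigl(\int_{s>0}\varphi\,w\,d\nu_{u,v}\Bigr)du\,dv.
\end{equation}
Here $Z_j$ has the singular values of $A$ with the $j$th one omitted,
$du$ and $dv$ are the uniform probability measures, and
$\gamma=|S^{N-1}|\,|S^{n-1}|/2$. Replacing $u$ by $-u$ gives the same formula
for $s<0$, with $|s|$ in place of $s$.

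\section{Smallest singular value estimate}

We begin with the polynomial inequalities. The first lemma locates the zeros
of a perturbed characteristic polynomial. Its first step is a case of the
multiplicative Lidskii inequality \cite{LM}. We denote the total variation of
a function $\psi$ on $\R$ by $V(\psi)$.

\begin{lemma}\label{pencil}
Let $H,B$ be symmetric matrices of order $M$, where $H$ is invertible with
eigenvalues $\lambda_j$ and $|B|\le L$. Write
$$
\det\bigl(H-x(I-B)\bigr)=\det H\prod_{j=1}^M(1-x\zeta_j),\qquad
a_j={\rm Re}\,\zeta_j.
$$
Then there are $\delta_j\in[-1,1]$ with $\sum\delta_j^2\le4L^2$ such that, for
every continuous $\psi$,
$$
\Bigl|\sum_j\psi(a_j)-\sum_j\psi(e^{\delta_j}/\lambda_j)\Bigr|
\le12L^2V(\psi).
$$
\end{lemma}

\begin{proof}
Write $B=B_0+B_1$, where $B_1$ is the spectral part of $B$ with eigenvalues of
modulus greater than $1/2$. Its rank $r$ is at most $4L^2$. Also $I-B_0=e^S$
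with $\|S\|\le1$ and $|S|\le2L$. The matrices
$H_\vartheta=e^{-\vartheta S/2}He^{-\vartheta S/2}$ have eigenvalues
$\lambda_j(\vartheta)$ and orthonormal eigenvectors $e_j(\vartheta)$ that are
analytic in $\vartheta$, and $\lambda_j'=-\lambda_j\langle Se_j,e_j\rangle$.
Hence $H_1$ has eigenvalues $e^{-\delta_j}\lambda_j$ with $\delta_j$ as
stated. Put $y_j=e^{\delta_j}/\lambda_j$.

The $\zeta_j$ are the roots of $\det(\xi H-I+B)$. Let $k(\xi)$ be the number
of positive eigenvalues of $\xi H-I+B$. This matrix is congruent to a rank $r$
perturbation of $\xi H_1-I$. So $k(\xi)$ differs by at most $r$ from the number
of $y_j$ strictly between $0$ and $\xi$, and the two numbers agree for large
$|\xi|$. The function $k$ changes only at real roots, and by at most their
multiplicity. Thus, for all but finitely many $\xi$, each of the half-lines
$(-\infty,\xi)$ and $(\xi,\infty)$ contains at least as many real roots as
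points $y_j$, up to a deficit of $3r$. Both families $(a_j)$ and $(y_j)$ have
$M$ members, so their counting functions differ by at most $3r$. It remains to
integrate by parts.
\end{proof}

Fix $s\ge0$ and $(N-1)\times(n-1)$ matrices $Z,B_+,B_-$ with $|B_\pm|\le L$.
Consider the determinant along a broken line,
$$
W(x)=w\bigl(s+x,\,Z+|x|B_{\sgn x}\bigr),
$$
and suppose that $W(0)>0$. The eigenvalues $\lambda_j$ of $H=\widehat Z-sI$
are $-s$, taken $d-1$ times, and $\pm\sigma_j(Z)-s$. Lemma \ref{pencil},
applied to the pairs $(\pm H,\pm\widehat B_\pm)$ with $\sqrt2L$ in place of
$L$, provides numbers $a_j^\pm$ and $\delta_j^\pm$. We have
\begin{equation}\label{prod}
W(\pm x)\ge W(0)\prod_j|1-xa_j^\pm|,\quad x\ge0.
\end{equation}
The next lemma uses both halves of the broken line and is intended for
large~$d$.

\begin{lemma}\label{two}
Let $0<\eps\le1/e$, $0<\beta\le1/2$ and $\tau>0$. Assume that
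$s\le\eps\tau$, that $\sigma_j(Z)\ge\eps\tau(1+j/d)$ for all $j$, and that
$L^2\le\eps^3d$. Let $\omega$ be the probability measure with density
$\tau/(2(1-\beta)x^2)$ on $\{\tau\le|x|\le\tau/\beta\}$. Then
$$
\int\log W\,d\omega\ge\log W(0)+(d-1)\log(1/\eps)-Cd-CN\beta\log(1/\beta).
$$
\end{lemma}

\begin{proof}
Put
$$
\phi(y)=\int_1^\infty\log|1-xy|\,\frac{dx}{x^2}
=(1-y)\log|1-y|+y\log|y|.
$$
This function decreases up to $y=1/2$ and then increases. It satisfies
$$
\log^+|y|-1\le\phi(y)\le\log^+|y|+2,\qquad\phi(y)+\phi(-y)\ge0.
$$
The function $y\phi'(y)=y\log|y/(1-y)|$ is locally square integrable, bounded
at infinity, and $O(|y|^{7/8})$ at zero. Hence
\begin{equation}\label{holder}
|\phi(e^\delta y)-\phi(y)|\le C|\delta|^{1/2}\min\{1,|y|\}^{7/8},
\quad|\delta|\le1.
\end{equation}
For real $a$,
$$
\int_\tau^{\tau/\beta}\log|1-xa|\,\frac{\tau\,dx}{x^2}
=\phi(\tau a)-\beta\phi(\tau a/\beta)
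\ge(1-\beta)\phi(\tau a)-\beta\bigl(3+\log(1/\beta)\bigr).
$$
Let $T=\log(1/\eps)\ge1$ and $\psi=\min\{\phi,T\}$, so that $V(\psi)\le4T$.
By (\ref{prod}),
$$
\int\log\frac{W}{W(0)}\,d\omega\ge
\frac12\sum_\pm\sum_j\psi(\tau a_j^\pm)-CN\beta\log(1/\beta).
$$
By Lemma \ref{pencil}, replacing $a_j^\pm$ with
$\pm e^{\delta_j^\pm}/\lambda_j$ changes the sum by at most $CL^2T\le Cd$.
Apart from $-s$, the eigenvalues of $H$ come in pairs, and the $j$th pair has
moduli at least $\eps\tau j/d$. So
$\sum_j\min\{1,\tau/|\lambda_j|\}^{7/6}\le Cd/\eps$. By (\ref{holder}) and
H\"older's inequality, dropping the factors $e^{\delta_j^\pm}$ costs at most
$CL^{1/2}(d/\eps)^{3/4}\le Cd$. Finally,
$\frac12(\psi(\tau/\lambda_j)+\psi(-\tau/\lambda_j))$ is always nonnegative,
and it is at least $T-1$ for the $d-1$ eigenvalues equal to $-s$.
\end{proof}

For small $d$ we use only one half of the line.

\begin{lemma}\label{one}
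Let $d\le q$, $\tau>0$ and $\theta=(d/q)^2\tau$. Assume that $s\le\theta$,
that $\sigma_j(Z)\ge4\tau j/q$ for all $j\ge q$, and that $L^2\le q$. Then
$$
W(0)\le C^d\Bigl(\frac s\theta\Bigr)^{d-1}
\int_0^\tau W(x)e^{-qx/\tau}\Bigl(1+\frac x\theta\Bigr)^{-3/2}
\frac{dx}\theta.
$$
\end{lemma}

\begin{proof}
Write $a_j=a_j^+$, and let $\chi(a)$ be the point of $[-1,1]$ nearest to
$2\tau a$. For $j\ge q$ the eigenvalues $\pm\sigma_j(Z)-s$ have moduli at least
$3\tau j/q$, and the values of $\chi(1/\lambda)$ at these two eigenvalues add
up to at most $(q/j)^2$ in modulus. There are at most $3q$ other eigenvalues.
Therefore
$$
\sum_j\chi(1/\lambda_j)^2\le Cq,\qquad
\Bigl|\sum_j\chi(1/\lambda_j)\Bigr|\le Cq.
$$
We have $|\chi(e^\delta a)-\chi(a)|\le2|\delta||\chi(a)|$ for $|\delta|\le1$.
So the Cauchy--Schwarz inequality and Lemma \ref{pencil} give the same two
bounds with $a_j$ in place of $1/\lambda_j$.

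Call $a_j$ large if $|a_j|\ge1/(2\tau)$. At most $Cq$ of the $a_j$ are large.
Among them $-1/s$ occurs at least $d-1$ times, since $W$ contains the factor
$|s+x|^{d-1}$. The remaining $a_j$ satisfy $|\sum a_j|\le Cq/\tau$ and
$\sum a_j^2\le Cq/\tau^2$. Their product in (\ref{prod}) is thus at least
$e^{-Cqx/\tau}$ on $[0,\tau]$.

Let $\beta=d/q$ and $r=e^{-\beta}$. Let $\omega$ be the image of the Poisson
measure of the point $r$ on the circle $|z|=1$ under the map
$x=-\tau(1-z)^2/(4z)\in[0,\tau]$. The function $z(b-ax)$ is a polynomial in
$z$, so subharmonicity gives
$$
\int\log|b-ax|\,d\omega\ge\log\bigl|b+a\tau\sinh^2(\beta/2)\bigr|-\beta.
$$
In particular $\int\log x\,d\omega\ge\log\theta-C$. Also
$\int\log|1-ax|\,d\omega\ge-\beta$ for every real $a$, the case $a\le0$ being
trivial. Moreover $\int x\,d\omega=\tau(1-r)/2\le\beta\tau$. Since $q\beta=d$,
we obtain
$$
\int\log\bigl(W(x)e^{-qx/\tau}\bigr)\,d\omega
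\ge\log W(0)+(d-1)\log(\theta/s)-Cd,
$$
where the middle term is absent if $d=1$.

The formula for the Poisson kernel shows that the density of $\omega$
satisfies
$$
\omega'(x)\le Ck(x)\Bigl(\frac{1+\theta/x}{1-x/\tau}\Bigr)^{1/2},\qquad
k(x)=\theta^{-1}(1+x/\theta)^{-3/2}.
$$
This bound implies $\int\log(1+\theta/x)\,d\omega\le C$, and we already know
that $\int\log(1-x/\tau)\,d\omega\ge-\beta$. Hence
$\int\log(\omega'/k)\,d\omega\le C$, and Jensen's inequality completes the
proof.
\end{proof}

Our next aim is to show that, for most $(u,v)$, the measure $\nu_{u,v}$
reaches distance of order $\sqrt N$ in both directions of the variable $s$.
We need a Sudakov-type minoration for sets close to a subspace. See \cite{La}
for such minorations and \cite{BiK} for a related Gaussian comparison.

\begin{lemma}\label{sud}
There is a universal $\delta_0\in(0,1)$ with the following property. Let $X$
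be a centered almost isotropic vector and $E$ a subspace with $\dim E\le4N$.
Let $S$ be a $\frac12$-separated subset of the unit ball lying within distance
$\delta_0$ of $E$. If $\E\max_{x\in S}\langle X,x\rangle\le3\delta_0\sqrt N$,
then $\#S\le e^{N/100}$.
\end{lemma}

\begin{proof}
Let $G$ be an independent standard Gaussian vector, $Y=X+G$, and
$f(y)=\E(X\mid Y=y)$. The derivative of $f$ is $\Gamma(y)=\Cov(X\mid Y=y)$,
and $0\le\Gamma\le I$ by the Brascamp--Lieb inequality. Put
$\Sigma=\E\Gamma(Y)$. For a unit vector $e$, Theorem \ref{kls} applied to $Y$
gives
$$
\tfrac12\le\Var\langle X,e\rangle
=\langle\Sigma e,e\rangle+\Var\langle f(Y),e\rangle
\le\langle\Sigma e,e\rangle+C\,\E|\Gamma(Y)e|^2
\le C\langle\Sigma e,e\rangle.
$$
Thus $cI\le\Sigma\le I$.

Let $g=\Pi_EG$ and $\Phi(g)=\E(f(Y)\mid g)$. This map is centered and
$1$-Lipschitz, so $\E|\Phi(g)|^2\le4N$ by the Gaussian Poincar\'e inequality.
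The linear term of its Hermite expansion is $\Sigma g$. Put
$\vartheta=\sqrt{\delta_0}$ and
$F(g)=\E_{g'}\Phi(\vartheta g+\sqrt{1-\vartheta^2}g')$, where $g'$ is an
independent copy of $g$. This operation multiplies the Hermite terms of degree
$k$ by $\vartheta^k$. Hence
$\E|F(g)-\vartheta\Sigma g|\le2\vartheta^2\sqrt N$. By Jensen's inequality,
$\E\max_S\langle F(g),x\rangle\le\E\max_S\langle X,x\rangle$. Therefore
$$
\E\max_{x\in S}\langle g,\Pi_E\Sigma x\rangle\le5\sqrt{\delta_0N}.
$$
For distinct $x,x'\in S$ we have
$|\Pi_E\Sigma(x-x')|\ge c(\frac12-2\delta_0)-2\delta_0\ge c/4$ when $\delta_0$
is small. The Gaussian Sudakov inequality gives $\log\#S\le C\delta_0N$, which
suffices for small $\delta_0$.
\end{proof}

From here until Corollary \ref{room} we assume $N\ge100$ and $N/2\le n\le N$.
Put
$$
T_{u,v}=\{\Xi\in\R^{N\times n}:\Pi_{u^\perp}\Xi\,\Pi_{v^\perp}=0\}.
$$
This space has dimension $N+n-1$ and consists of matrices of rank at most $2$.

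\begin{lemma}\label{generic}
For every $b>0$ there is $\delta=\delta(b)>0$ such that the following holds.
Let $X$ be a centered almost isotropic $N\times n$ matrix and
$h(\Xi)=(\E\langle X,\Xi\rangle_+^N)^{1/N}$. Then, for $(u,v)$ outside a set
of measure at most $e^{-bN}$,
$$
h(\Xi)\ge\delta\sqrt N|\Xi|\quad\text{for all }\Xi\in T_{u,v}.
$$
\end{lemma}

\begin{proof}
Let $J$ be a large integer and $\delta=2^{-J}\delta_0$. Let $\mathcal T$ be
the set of $\Xi$ of rank at most $2$ with $|\Xi|=1$ and
$h(\Xi)\le\delta\sqrt N$. We first cover $\mathcal T$ by small balls.

Call $i\in\{0,\ldots,J-1\}$ exceptional for $\Xi$ if $\Xi$ has a singular value
in $[\delta_02^{-i-1},2^{1-i}/\delta_0]$. Each $\Xi$ has at most $J_0$
exceptional indices, with $J_0$ universal. Split $\mathcal T$ into at most
$2^J$ classes according to the set of exceptional indices. Fix a class, a
point $\Xi_0$ in it, and $\eps=2^{-i}$. Let $S$ be an $\eps/2$-separated set
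of points of the class within distance $\eps$ of $\Xi_0$. The standard net
bound for matrices of bounded rank gives $\#S\le C^N$. We claim that
$\#S\le e^{N/100}$ if $i$ is not exceptional.

Let $U_0,V_0$ be the column and row spaces of $\Xi_0$, and let
$E=\{\Xi:\Pi_{U_0^\perp}\Xi\,\Pi_{V_0^\perp}=0\}$. Then $\Xi_0\in E$ and
$\dim E\le4N$. Let $\Xi\in S$ have singular value decomposition
$\sum_{l\le2}s_lu_lv_l^T$. We have
$s_l|\Pi_{U_0^\perp}u_l|=|\Pi_{U_0^\perp}(\Xi-\Xi_0)v_l|\le\eps$, and
similarly $s_l|\Pi_{V_0^\perp}v_l|\le\eps$. Hence
$$
\dist(\Xi,E)\le\sum_{l\le2}\min\{s_l,\eps^2/s_l\}\le\delta_0\eps.
$$
If the claim fails, we may pass to a subset with $e^{N/100}<\#S\le e^N$. Since
$X$ is centered,
$$
\E\max_S\langle X,\Xi-\Xi_0\rangle=\E\max_S\langle X,\Xi\rangle
\le(\#S)^{1/N}\delta\sqrt N\le3\delta_0\eps\sqrt N.
$$
This contradicts Lemma \ref{sud} for $(S-\Xi_0)/\eps$, and the claim follows.

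Each class is covered by $C^N$ unit balls centered in it. Refining the cover
for $i=0,\ldots,J-1$, we cover $\mathcal T$ by at most
$2^JC^{(J_0+1)N}e^{JN/100}\le C^Ne^{JN/50}$ balls of radius $2^{-J}$ centered
in $\mathcal T$.

If $T_{u,v}$ meets the ball centered at $\Xi_0$, then
$$
\dist(u,U_0)\dist(v,V_0)\le|\Pi_{u^\perp}\Xi_0\Pi_{v^\perp}|\le2^{-J}.
$$
A uniform unit vector in $\R^k$ lies within distance $r\le1$ of a given plane
with probability $r^{k-2}$. So these pairs $(u,v)$ have measure at most
$2\cdot2^{-J(n-2)/2}\le2\cdot2^{-JN/5}$. Summing over the balls gives at most
$e^{-bN}$ when $J=J(b)$ is large.
\end{proof}

Let $A$ be almost isotropic with $\|\E A\|\le\sqrt N$. By Theorem
\ref{paouris} there is a universal $C_1$ with
\begin{equation}\label{hs}
\Pp(|A|>C_1N)\le e^{-3N}.
\end{equation}
Put $\mathcal D=\{0\le s\le\sqrt N,\ |Z|\le C_1N\}$. The inequality of
arithmetic and geometric means gives $w\le s^{d-1}(CN)^{n-1}$ on $\mathcal D$.
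Also $\gamma\le C^NN^{-(N+n-2)/2}$.

The density of $s$ under $\nu_{u,v}$ is $p(suv^T)$, where $p$ is the density
of $\Pi_{T_{u,v}}A$. The mass $\|\nu_{u,v}\|$ is the density at zero of the
projection of $A$ onto $T_{u,v}\ominus uv^T$. Both are at most $C^N$ by Theorem
\ref{slicing}. So there is a universal $b>0$ such that, for all $(u,v)$ and
$0<\eps\le1$,
\begin{equation}\label{apriori}
\gamma\|\nu_{u,v}\|\sup_{\mathcal D}w\le e^{bN},\qquad
\gamma\int_{\mathcal D\cap\{s\le\eps\sqrt N\}}w\,d\nu_{u,v}\le e^{bN}\eps^d.
\end{equation}

\begin{corollary}\label{room}
There are universal constants $\kappa,c_1\in(0,1)$ and $C_2\ge b+3$ with the
following property. Let $A$ be almost isotropic with
$\|\E A\|\le\kappa\sqrt N$, and put $R=c_1\sqrt N$, $m=C_2N$. Then, for
$(u,v)$ outside a set of measure at most $e^{-(b+3)N}$,
$$
\nu_{u,v}(\pm s\ge R)\ge2e^{-m}\|\nu_{u,v}\|
\quad\text{for both signs.}
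$$
\end{corollary}

\begin{proof}
Apply Lemma \ref{generic} to $X=A-\E A$, with $b+3$ in place of $b$, and take
a pair $(u,v)$ for which its conclusion holds. Let $p_0$ be the density of the
projection $X'$ of $X$ onto $T=T_{u,v}$, and let $k=\dim T\ge N$. Consider the
convex set $\mathcal L=\{p_0\ge e^{-k}p_0(0)\}$ and its gauge $\ell$. We have
$p_0(0)\,{\rm vol}(\mathcal L)\le e^k$. By log-concavity,
$p_0\le p_0(0)e^{-k\ell}$ on $\{\ell>1\}$. Hence
$$
\E\,\ell(X')^k\le1+p_0(0)\int_T\ell^ke^{-k\ell}
\le1+e^k\,\frac{k\,(2k-1)!}{k^{2k}}\le C^k.
$$
It follows that $h(\Xi)\le C\sup_{y\in\mathcal L}\langle y,\Xi\rangle$ on $T$.
So $\mathcal L$ contains the ball of radius $3R$ if $c_1$ is small.

Take $\kappa=c_1/2$. Then $|\Pi_T\E A|\le\sqrt2\|\E A\|\le R$. By Theorem
\ref{slicing}, $p(suv^T)\ge c^N$ for $|s|\le2R$. Since
$\|\nu_{u,v}\|\le C^N$, a large $C_2$ has the required property.
\end{proof}

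We come to the localization step. Let $t,R>0$, $m\ge1$, $0<\eta\le R/2$, and
put
\begin{equation}\label{param}
L=14\sqrt{m/t}\,/R,\qquad\Lambda=12m/R.
\end{equation}
Let $f_0,f_1$ be nonnegative functions on $\R\times\R^D$. We assume that $f_1$
is continuous, and that $f_0$ is bounded, upper semicontinuous, and vanishes
unless $0\le s\le\eta$. We also assume that
\begin{equation}\label{line}
f_0(s,z)\le\int_{-R/4}^{R/4}f_1\bigl(s+x,\,z+|x|b_{\sgn x}\bigr)
e^{-\Lambda|x|}\,dx
\end{equation}
for all $(s,z)$ and all $b_\pm\in\R^D$ with $|b_\pm|\le L$. The following
argument loses a factor exponential in the dimension, so we run it only in a
plane.

\begin{lemma}\label{plane}
Let $\nu$ be a finite $t$-log-concave measure whose support has affine
dimension at most $2$, and let $\nu(\pm s\ge R)\ge e^{-m}\|\nu\|$ for both
signs. Then
\begin{equation}\label{locineq}
\int f_0\,d\nu\le12\eta\int f_1\,d\nu+e^{-m}\|\nu\|\sup f_0.
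\end{equation}
\end{lemma}

\begin{proof}
Assume $\|\nu\|=1$. Let $\rho$ be the upper semicontinuous density of $\nu$ on
the affine hull of its support, with maximum $\rho_*$ at $y_*$. From
$\sqrt{\rho(y)\rho_*}\le\rho((y+y_*)/2)$ we get $\int\sqrt{\rho\rho_*}\le4$.
So the complement of the convex set $\mathcal L=\{\rho\ge e^{-6m}\rho_*\}$ has
measure at most $4e^{-3m}<e^{-m}$. Consequently $\mathcal L$ contains points
$y_\pm=(\pm R,z_\pm)$. Applying $t$-log-concavity at the midpoint of two points
of $\mathcal L$, we see that its diameter is at most $\sqrt{48m/t}$.

Let $y=(s,z)\in\mathcal L$ with $0\le s\le\eta$. The vectors
$b_\pm=(z_\pm-z)/(R\mp s)$ have length at most $L$. With
$x=\pm\vartheta(R\mp s)$ we have
$$
(1-\vartheta)y+\vartheta y_\pm=(s+x,\,z+|x|b_\pm).
$$
If $|x|\le R/4$, then $\vartheta\le2|x|/R\le1/2$, and the density at this
point is at least $\rho(y)e^{-6m\vartheta}\ge\rho(y)e^{-\Lambda|x|}$. Thus
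(\ref{line}) gives
$$
f_0(y)\rho(y)\le\frac{3R}2\sum_\pm\int_0^{1/2}
(f_1\rho)\bigl((1-\vartheta)y+\vartheta y_\pm\bigr)\,d\vartheta.
$$
Now integrate in $y$. Each homothety has Jacobian at least $1/4$. It maps the
strip $\{0\le s\le\eta\}$ into $\{0\le s\mp\vartheta R\le\eta\}$, and a given
point lies in the latter strip only for $\vartheta$ in an interval of length
$\eta/R$. Hence $\int_{\mathcal L}f_0\,d\nu\le12\eta\int f_1\,d\nu$.
\end{proof}

\begin{corollary}\label{anydim}
Inequality {\rm(\ref{locineq})} holds for every finite $t$-log-concave measure
$\nu$ on $\R\times\R^D$ with $\nu(\pm s\ge R)\ge2e^{-m}\|\nu\|$ for both
signs.
\end{corollary}

\begin{proof}
The restriction of $\nu$ to a sufficiently large ball satisfies the two
constraints with $e^{-m}$ in place of $2e^{-m}$. By monotone convergence it is
enough to treat these restrictions. Such a restriction is a multiple of
$e^{-t|y|^2/2}\mu$, where $\mu$ is a log-concave probability measure on the
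ball. Apply Theorem \ref{loc} to
$$
F_\pm=\bigl(1_{\{\pm s\ge R\}}-e^{-m}\bigr)e^{-t|y|^2/2},\qquad
F=\bigl(f_0-12\eta f_1-e^{-m}\sup f_0\bigr)e^{-t|y|^2/2}.
$$
Lemma \ref{plane} shows that the supremum is nonpositive.
\end{proof}

Call a random matrix with $N$ rows {\it $t$-regular} if it is $t$-log-concave,
almost isotropic, and $\|\E A\|\le\kappa\sqrt N$. For an $N\times N$ matrix
$A$, let $A_d$ consist of its first $N-d+1$ columns and put
$\xi_d=\smin(A_d)$. If $A$ is $t$-regular, so is $A_d$. The sequence $\xi_d$
is nondecreasing, and the min-max principle gives
\begin{equation}\label{interlace}
\sigma_{j+1}(A_d)\ge\xi_{d+j}.
\end{equation}
This allows us to argue by downward induction on $d$.

\begin{theorem}\label{regular}
There is a universal $K\ge2$ with the following property. Let $N\ge100$ and
$0<t\le1$, let $A$ be a $t$-regular $N\times N$ matrix, and let $q$ be an
integer with $K/t\le q\le N/2$. Then
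\begin{equation}\label{rega}
\Pp\Bigl(\xi_d\le\frac{c\,d\min\{1,d/q\}}{\sqrt N\log(eN/d)}\Bigr)\le4^{-d},
\quad1\le d\le N.
\end{equation}
Moreover, put $\lambda=q\sqrt N\log N$. There is an event $\mathcal E$ with
$\Pp(\mathcal E^c)\le2\cdot4^{-q}$ such that
\begin{equation}\label{regb}
\E\bigl[\#\{j:\sigma_j(A)\le\eta\}\,1_{\mathcal E}\bigr]
\le C\lambda\eta+2e^{-3N},\quad0<\eta\le c/\lambda.
\end{equation}
\end{theorem}

\begin{proof}
Take $R,m$ from Corollary \ref{room} and $L,\Lambda$ from (\ref{param}), so
that $L^2=C/t$ and $\Lambda=C\sqrt N$. Put
$$
\tau_j=\frac{c_0j}{\sqrt N\log(eN/j)},\qquad d_0=\lfloor N/2\rfloor,
$$
where $c_0$ is so small that $\tau_j\le R/8$ and $\Lambda\tau_j\le j$ for
$j\le N$. Note that $\tau_j/j$ increases.

{\it Step 1: a general inequality.} Let $d\le d_0$, and let $\nu_{u,v}$, $w$
and $\gamma$ refer to $A_d$. Let $\mathcal F\subset\mathcal D\cap\{s\le\eta\}$
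be a closed set defined in terms of $s$ and the singular values of $Z$, where
$\eta\le R/2$. Suppose that (\ref{line}) holds for
$$
f_0=w1_{\mathcal F},\qquad f_1=\alpha\theta^{-1}(1+|s|/\theta)^{-3/2}w
$$
with some $\alpha,\theta>0$. Apply Corollary \ref{anydim} to the pairs $(u,v)$
given by Corollary \ref{room}. Use (\ref{apriori}) both for the error term and
for the remaining pairs. By (\ref{weyl}) we obtain
\begin{equation}\label{master}
\E\#\{j:(\sigma_j(A_d),Z_j)\in\mathcal F\}
\le24\alpha\frac\eta\theta\,Q+2e^{-3N},
\end{equation}
where $Q=\E\sum_j(1+\sigma_j(A_d)/\theta)^{-3/2}$. By (\ref{interlace}), for
$0<\eps\le1$,
\begin{equation}\label{Q}
Q\le Cd/\eps\quad\text{provided that}\quad
\Pp(\xi_i\le\eps\theta i/d)\le4^{-i}\ \text{ for all } i>d.
\end{equation}

{\it Step 2: $d\ge q$.} For a small $\eps>0$ let
$\mathcal E_d=\{\xi_i>\eps\tau_i\text{ for all }i\ge d\}$. By (\ref{weyl}),
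(\ref{hs}) and (\ref{apriori}),
$$
\Pp(\xi_{d_0}\le\eps\sqrt N)\le e^{-3N}+e^{bN}\eps^{d_0}\le2e^{-3N}.
$$
So $\Pp(\mathcal E_d^c)\le4^{-d}$ for $d_0\le d\le N$. Let $q\le d<d_0$, and
assume this bound for all larger indices. Take $\theta=\tau=\tau_d$,
$\eta=\eps\tau$ and
$$
\mathcal F=\mathcal D\cap\{s\le\eps\tau,\
\sigma_j(Z)\ge\eps\tau(1+j/d)\text{ for all }j\}.
$$
On $\mathcal E_{d+1}\setminus\mathcal E_d$, if $|A|\le C_1N$, then
$(\sigma_1(A_d),Z_1)\in\mathcal F$ by (\ref{interlace}).

If $K\ge C\eps^{-3}$, then $L^2\le\eps^3d$ and Lemma \ref{two} applies with
$\beta=4\tau/R$. Our choice of $\tau_d$ gives $N\beta\log(1/\beta)\le Cd$, and
therefore
$$
\Lambda\int|x|\,d\omega\le6m\beta\log(1/\beta)\le Cd.
$$
By Jensen's inequality,
$$
w(s,Z)\le C^d\eps^{d-1}\int W(x)e^{-\Lambda|x|}\,d\omega
\quad\text{on }\mathcal F.
$$
The density of $\omega$ is at most $C\tau^{-1}(1+|s+x|/\tau)^{-3/2}$. So
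(\ref{line}) holds with $\alpha=C^d\eps^{d-1}$. Now (\ref{hs}), (\ref{master})
and (\ref{Q}) give
$$
\Pp(\mathcal E_{d+1}\setminus\mathcal E_d)\le(C\eps)^dd/\eps+3e^{-3N},
$$
with $C$ independent of $\eps$. Since $d\ge2$, this is at most
$\frac12 4^{-d}$ for a small universal $\eps=\eps_1$. The induction closes,
$K$ is now fixed, and (\ref{rega}) holds for $d\ge q$.

{\it Step 3: $d<q$.} Put
$$
\mathcal E=\mathcal E_q\cap\{|A|\le C_1N\},\qquad
\tau=\eps_1\tau_q/4,\qquad\theta_d=(d/q)^2\tau.
$$
Then $\Pp(\mathcal E^c)\le2\cdot4^{-q}$. On $\mathcal E$, for every $i$ and
every $j\ge q$,
$$
\sigma_j(Z_i)\ge\sigma_j(A_d)\ge\xi_j\ge4\tau j/q.
$$
For $\eta\le\theta_d$ let $\mathcal F$ be the part of $\mathcal D$ where
$s\le\eta$ and $\sigma_j(Z)\ge4\tau j/q$ for $j\ge q$. We have $L^2\le q$,
$\tau\le R/4$ and $\Lambda\le q/\tau$. So Lemma \ref{one} gives (\ref{line})
with $\theta=\theta_d$ and $\alpha=C^d(\eta/\theta_d)^{d-1}$. By
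(\ref{master}),
\begin{equation}\label{small}
\E\bigl[\#\{j:\sigma_j(A_d)\le\eta\}\,1_{\mathcal E}\bigr]
\le(C\eta/\theta_d)^dQ+2e^{-3N}.
\end{equation}
We show by downward induction that $\Pp(\xi_d\le\eps\theta_d)\le4^{-d}$ for
$2\le d<q$, with a small universal $\eps$. We have $\theta_di/d\le\theta_i$
for $d<i<q$ and $\theta_di/d\le\eps_1\tau_i$ for $i\ge q$. So (\ref{Q})
applies, and (\ref{small}) yields
$$
\Pp(\xi_d\le\eps\theta_d)\le2\cdot4^{-q}+(C\eps)^dd/\eps+2e^{-3N}\le4^{-d}.
$$
With this $\eps$ fixed, (\ref{Q}) gives $Q\le C$ for $d=1$. Since
$\theta_1\ge c/\lambda$, inequality (\ref{small}) becomes (\ref{regb}). This
also gives (\ref{rega}) for $d=1$.
\end{proof}

It remains to decompose an arbitrary isotropic log-concave matrix into regular
ones. The argument is standard (compare \cite{LV}, \cite{BiK}).

\begin{lemma}\label{decomp}
Let $\mu$ be an isotropic log-concave measure on $\R^{N\times N}$ and
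$0<t\le c$. Then $\mu_t$ is the law of a $t$-regular matrix with probability
at least $1-3N^2e^{-c/t}$.
\end{lemma}

\begin{proof}
Stop the process of Theorem \ref{eldan} at the first time $\zeta$ when
$\|\Gamma_t-I\|=1/2$. Before this time, Theorem \ref{kls} applied to quadratic
forms gives $|\sum_ie_iH_i|\le C$ for all unit vectors $e$. Since the third
moment tensor is symmetric, this means $\|\sum_iH_i^2\|\le C$.

Let $M_t$ be the stopped martingale part of $\Gamma_t$. By It\^o's formula and
the bound $D^2\Tr e^M[H,H]\le\Tr(e^MH^2)$, we have
$\E\Tr e^{rM_t}\le N^2e^{Cr^2t}$ for all real $r$. For small $t$, the event
$\zeta\le t$ forces $\|M_t\|\ge1/4$. Hence
$\Pp(\zeta\le t)\le2N^2e^{-c/t}$.

The one-dimensional marginals of $a_{t\wedge\zeta}$ are subgaussian with
variance parameter $4t$. Taking $\frac14$-nets of the two unit spheres, we get
$$
\Pp\bigl(\|a_{t\wedge\zeta}\|>\kappa\sqrt N\bigr)
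\le81^Ne^{-\kappa^2N/(32t)}\le e^{-c/t}.\qedhere
$$
\end{proof}

We can now establish the two estimates announced in the introduction.

\begin{theorem}\label{rect}
Every isotropic log-concave $N\times n$ matrix with $N\ge n$ satisfies
{\rm(\ref{main2})}.
\end{theorem}

\begin{proof}
We may assume that $N$ is large. Append $d-1$ independent standard Gaussian
columns. The resulting square matrix is isotropic log-concave, and the original
matrix is its submatrix $A_d$. With a large universal $K_1$, put
$$
q=\min\bigl\{\lfloor N/2\rfloor,\ \max\{d,\lceil K_1\log N\rceil\}\bigr\},
\qquad t=K/q.
$$
By Lemma \ref{decomp}, $\mu_t$ fails to be $t$-regular with probability at most
$Ce^{-cq}\le Ce^{-cd}$. Apply (\ref{rega}) to each regular $\mu_t$ and
average. Since $\min\{1,d/q\}\ge c\min\{1,d/\log(eN)\}$, we obtain
(\ref{main2}).
\end{proof}

\begin{theorem}\label{square}
Every isotropic log-concave $n\times n$ matrix satisfies {\rm(\ref{main1})}.
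\end{theorem}

\begin{proof}
For $n=1$ the density is bounded, so let $n\ge2$. Put
$\lambda=\sqrt n\log^2(2n)$ and $\eta_1=n^{-4}/20$. We must show that
$\Pp(\smin(A)\le\eta)\le C\lambda\eta$. We claim first that
\begin{equation}\label{first}
\Pp(\smin(A)\le\eta)\le C\lambda\eta\ \text{ for }\eta\ge\eta_1,\qquad
\E\min\{1,\eta_1^2|A^{-1}|^2\}\le C\lambda\eta_1.
\end{equation}
This is trivial for bounded $n$. For large $n$ take
$q=\lceil K_1\log n\rceil$ and $t=K/q$. If $K_1$ is large, the exceptional
probabilities in Lemma \ref{decomp} and Theorem \ref{regular} are at most
$Cn^{-5}$, and (\ref{regb}) gives the first bound.

For the second bound, the singular values greater than $c/\lambda$ contribute
at most $Cn\lambda^2\eta_1^2\le C\lambda\eta_1$. For the others we apply
(\ref{regb}) to the identity
$$
\min\{1,\eta_1^2/\sigma^2\}=\int_0^11_{\{\sigma\le\eta_1/\sqrt r\}}\,dr.
$$
Averaging over $\mu_t$ proves (\ref{first}).

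Now let $\eta<\eta_1$. As in \cite{SST}, we test $A^{-1}$ on random vectors.
For unit vectors $x,y$ put $S(A)=1/\langle A^{-1}x,y\rangle$. By the
Sherman--Morrison formula, $S(\alpha A+rxy^T)=\alpha S(A)+r$.

Let $D=n^2$ and $|r|\le1/(10D)$. By Theorem \ref{slicing} and log-concavity,
the map $A\mapsto(1-1/D)A+rxy^T$ multiplies the density by at least
$e^{-21}$. Its Jacobian is at least $1/4$. Hence
$\Pp(|S|\le\delta)\le C\,\Pp(|S-r|\le\delta)$ for all $\delta>0$. Averaging
over $|r|\le2n\eta_1$, we get
$$
\Pp(|S|\le2n\eta)\le C\frac\eta{\eta_1}\Pp(|S|\le4n\eta_1).
$$
Finally, let $x,y$ be independent and uniform on the sphere. Given $A$, the
variable $\langle A^{-1}x,y\rangle$ has second moment $|A^{-1}|^2/n^2$, and its
fourth moment is at most nine times the square of the second. The
Paley--Zygmund and Chebyshev inequalities, together with (\ref{first}), give
$$
\Pp(\smin(A)\le\eta)\le C\,\Pp(|S|\le2n\eta)
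\le C\frac\eta{\eta_1}\E\min\{1,\eta_1^2|A^{-1}|^2\}\le C\lambda\eta.
\qedhere
$$
\end{proof}

\vskip .1in

We close with two comments on the logarithms. The factor $\log(eN/d)$ is
forced by a theorem of Kabluchko, Prochno and Th\"ale \cite{KPT}. Let $U$ be
uniform on the set of real $N\times N$ matrices with $\sum_j\sigma_j\le1$. They
show that the empirical measure of the numbers $N\sigma_j(U)$ converges to the
law with density
$$
\frac2{\pi^2}\log\frac{\pi+\sqrt{\pi^2-x^2}}x,\quad0<x<\pi.
$$
By symmetry, a multiple $A=r_NU$ is isotropic, and $r_N\le N^{3/2}$ because
$|U|^2\ge(\sum_j\sigma_j(U))^2/N$ is of order $1/N$, up to a universal
constant that we absorb below. The $\alpha$-quantile of the limit law is at most
$C\alpha/\log(e/\alpha)$. So, for fixed $\alpha\in(0,1)$ and
$d=\lfloor\alpha N\rfloor$, the isotropic log-concave matrix $A_d$ satisfies
$$
\smin(A_d)\le\sigma_d(A)\le\frac{Cd}{\sqrt N\log(eN/d)}
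$$
with probability tending to one, where $C$ does not depend on $\alpha$.

The additional loss for $d<\log N$ comes only from the restriction
$t\le c/\log N$ needed in Lemma \ref{decomp}. It disappears for uniformly
log-concave matrices. Indeed, appending Gaussian columns and applying
(\ref{rega}) with $q=\lceil K/t\rceil$ gives the following statement.

\begin{corollary}
Let $0<t\le1$ and $N\ge C/t$. If $A$ is an isotropic $t$-log-concave
$N\times n$ matrix with $N\ge n$, then
$$
\Pp\Bigl(\smin(A)\le\frac{c\,d\min\{1,td\}}{\sqrt N\log(eN/d)}\Bigr)\le4^{-d}.
$$
\end{corollary}

\end{document}
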